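# The precision limit of photon counting with definite photon number states in a lossy interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the Fisher information of a lossy Mach-Zehnder interferometer, read out by a 50-50 beam splitter and two photon counters, over all $N$-photon input states. We compare it with the optimum over all measurements. When both arms are lossy, the two optima differ by a bounded amount as $N\to\infty$, whether or not the losses are equal. When one arm is lossless, they differ by a term of exact order $N^{2/3}$. In that case we find the sharp second-order constant of photon counting: it is the ground-state energy of $-\partial_\xi^2+\xi+1/(8\xi^2)$ on the half-line, in place of the Airy constant of the quantum limit. In both cases we construct input states that reach the photon-counting limit.

## I. Introduction

The precision of an optical phase measurement depends on the light sent in, the light lost on the way, and the detection at the output. The quantum Fisher information (QFI) assumes that any detection is available. An interferometer usually ends in a beam splitter and two photon counters, so one would like to know how much this restriction costs.

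Without loss, photon counting is optimal for all path-symmetric pure states [1]. Najafi, Naeimi and Saeidian [2] studied the lossy case by simulating quantum circuits for four six-photon states of the $NOON$, $mm'$ and Holland-Burnett ($HB$) classes. They considered equal losses in the two arms and loss in one arm. They found that the $HB$ state is the best of the four at most loss rates, and that photon counting is optimal for the $NOON$ state and nearly optimal for the others. Volkoff and Ryu [3] observed that counting generally misses the QFI of lossy twin-Fock states.

More is known when the measurement is unrestricted. Optimal $N$-photon states were computed numerically in Refs. [4,5], and loss was shown to allow only a constant-factor gain over shot noise [6–8]. For equal losses, squeezed light with difference counting reaches the leading term of this limit [9].

The closest work to ours is that of Knysh, Smelyanskiy and Durkin [7] (see also Ref. [10]). Using a continuum approximation, they obtained the second term of the optimal QFI. It has order $N^{1/2}$ for two lossy arms and order $N^{2/3}$ for one, with Gaussian and Airy optimal states respectively. To our knowledge, the corresponding optimum for photon counting has not been determined.

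Here we determine it to second order for arbitrary fixed losses. The QFI expansions that appear below are those of Ref. [7], and we prove them because the comparison needs them. The new results are the photon-counting expansions. The main difficulty is the upper bound for one-arm loss, which must cover every input, including states with rapidly varying complex amplitudes.

Section II sets up the model, Sec. III states and proves the results, and Sec. IV concludes. The appendices contain three technical lemmas and bounds on the new constant.

## II. Describing the model and its Fisher information

We use the interferometer of Ref. [2]. The lower and upper arms have annihilation operators $b$ and $a$, transmissivities $t_0$ and $t_1$, and loss rates $L_i=1-t_i$. For a lossy arm we put $\tau_i=t_i/L_i$. The upper arm acquires the phase $\phi$. The input is

$$|\psi\rangle=\sum_{n=0}^N c_n|n\rangle_b|N-n\rangle_a .\tag{1}$$

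The detectors count $j$ and $k$ photons in the modes $a_\pm=(a\pm b)/\sqrt2$. Other phase conventions for the beam splitter only shift $\phi$. We write $M=j+k$ and $d=j-k=a^\dagger b+b^\dagger a$. The counts have probabilities $P(j,k)$ and Fisher information

$$F_C=\sum_{P>0}\frac{(\partial_\phi P)^2}{P}\le F_Q ,$$

where $F_Q$ is the QFI of the light that survives.

Let $\mathcal F_C(N)$ and $\mathcal F_Q(N)$ be the suprema over $|\psi\rangle$ and $\phi$. Mixed inputs do not help, by convexity. With $N_r$ repetitions, the Cramér-Rao bound of the optimized apparatus is $\Delta\phi\ge(N_r\mathcal F_C)^{-1/2}$.

Let an environment record the numbers $l_0,l_1$ of lost photons. The output at $\phi=0$ is then purified by

$$\chi=\sum_{n,l_0,l_1}c_nW\,|n-l_0\rangle_b|N-n-l_1\rangle_a|l_0,l_1\rangle,$$

$$W^2=\binom n{l_0}L_0^{l_0}t_0^{\,n-l_0}\binom{N-n}{l_1}L_1^{l_1}t_1^{\,N-n-l_1}.\tag{2}$$

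Expectations in $\chi$ are written $\langle\cdot\rangle$. For any real function $m(l_0,l_1)$, put $u=m-n$. Since $m$ acts only on the environment, $e^{i\phi u}\chi$ purifies the output at phase $\phi$. The following bounds are standard, the upper one being the purification bound [8].

**Lemma 1.** For every anti-Hermitian operator $K$ on the two arms,

$$4\|u\chi\|^2-4\|(u-K)\chi\|^2\le F_Q\le4\|u\chi\|^2 .\tag{3}$$

If $K=C(M)X$, with $C$ real and $X=a^\dagger b-b^\dagger a$, the lower bound also holds for $F_C$ at $\phi=\pi/2$.

*Proof.* Discarding the environment cannot increase the QFI, which gives the upper bound. For any measurement and any real function $f$ of its outcome, $\sum P(\partial_\phi\ln P-f)^2\ge0$ gives $F\ge2\partial_\phi\langle f\rangle-\langle f^2\rangle$. For $f=2iK$ the right side is $8\,\mathrm{Re}\langle K\chi,u\chi\rangle-4\|K\chi\|^2$, which is the lower bound. Finally, a phase $\pi/2$ turns $d$ into $-iX$, so $2iC(M)X$ is then a function of the counts. ∎

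Taking ratios of the binomial weights in Eq. (2), the component of $X\chi$ at $(n,l_0,l_1)$ is exactly

$$X\chi=W\Big[(N-n-l_1)\,r_nc_{n+1}-\frac{n-l_0}{r_{n-1}}\,c_{n-1}\Big],\qquad r_n^2=\frac{t_0(n+1)}{t_1(N-n)}.\tag{4}$$

Terms containing $c_{-1}$ or $c_{N+1}$ are omitted.

Throughout, the losses are fixed and $N\to\infty$. For a function of $(n,l_0,l_1)$, the symbol $O(\cdot)$ bounds each of its finite moment norms conditional on $n$, uniformly in $n$.

## III. Results

### A. Photon loss in both arms

**Theorem 1.** Let $0<t_0,t_1<1$, and put

$$V_*=\frac{\tau_0\tau_1}{(\sqrt{\tau_0}+\sqrt{\tau_1})^2},\qquad p_*=\frac{\sqrt{\tau_1}}{\sqrt{\tau_0}+\sqrt{\tau_1}},\qquad\lambda=(\tau_0\tau_1)^{1/4}.$$

Then both $\mathcal F_C(N)$ and $\mathcal F_Q(N)$ equal

$$4V_*\big(N-2\lambda\sqrt N\big)+O(1).\tag{5}$$

Photon counting attains this value at $\phi=\pi/2$ with

$$c_n\propto\exp\Big[-\frac{\lambda(n-Np_*)^2}{4V_*N^{3/2}}\Big].\tag{6}$$

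*Proof.* Put $p=n/N$, $\eta_0=l_0/L_0-n$ and $\eta_1=N-l_1/L_1-n$. Given $n$, the $\eta_i$ are independent, centered and $O(\sqrt N)$. Their variances are $N\tau_0p$ and $N\tau_1(1-p)$, and their third moments are $O(N)$. Define the functions

$$\Delta=\tau_0p+\tau_1(1-p),\quad\omega=\frac{\tau_1(1-p)}\Delta,\quad V=\tau_0p\,\omega,\quad\beta=(p_*-p)\sqrt{\frac{\tau_0\tau_1}\Delta}.$$

Direct substitution gives $V+\beta^2=V_*$ and $\beta'(p_*)=-\lambda$. The function

$$\beta_1=-\tau_0p\,\omega'-\frac{\beta'V+\lambda V_*}{\beta}$$

is smooth on $[0,1]$, because the numerator vanishes at the simple zero of $\beta$. Extend $\omega,\beta,\beta_1$ to smooth functions of compact support on the line.

*Upper bound.* With $\tilde p=l_0/(NL_0)=p+\eta_0/N$, choose

$$m=\omega(\tilde p)\frac{l_0}{L_0}+[1-\omega(\tilde p)]\Big(N-\frac{l_1}{L_1}\Big)+\sqrt N\beta(\tilde p)+\beta_1(\tilde p).$$

Let $Z=\omega\eta_0+(1-\omega)\eta_1$, with all functions now evaluated at $p$. Taylor's formula gives

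$$u=\sqrt N\beta+Z+\Big[\beta_1+\frac{\beta'\eta_0}{\sqrt N}+\frac{\omega'\eta_0(\eta_0-\eta_1)}N\Big]+O(N^{-1/2}).\tag{7}$$

Since $\mathbb E[Z^2|n]=\mathbb E[Z\eta_0|n]=NV$,

$$\begin{aligned}\mathbb E[u^2|n]&=N(V+\beta^2)+2\sqrt N\big[\beta(\beta_1+\tau_0p\,\omega')+\beta'V\big]+O(1)\\&=V_*(N-2\lambda\sqrt N)+O(1).\end{aligned}\tag{8}$$

This holds uniformly in $n$, so $4\|u\chi\|^2$ has the value (5) for every input. Lemma 1 gives the upper bound.

*Attainability.* Take the state (6). It suffices to find $C$ with $\|(u-C(M)X)\chi\|=O(1)$. Outside a small fixed neighborhood of $p_*$, the amplitudes are exponentially small in $\sqrt N$, while all other factors are polynomially bounded. Inside it,

$$\frac{c_{n\pm1}}{c_n}=1\mp\frac{\lambda(p-p_*)}{2V_*\sqrt N}+O(N^{-1}).$$

Insert $n-l_0=t_0n-L_0\eta_0$ and $N-n-l_1=t_1(N-n)+L_1\eta_1$ in Eq. (4). With $\Gamma(p)=V/\sqrt{t_0t_1p(1-p)}$, we get componentwise

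$$\Gamma(p)\frac{X\chi}{\chi}=Z-\lambda\sqrt N\frac V{V_*}(p-p_*)+O(1)=u+O\big(1+\sqrt N(p-p_*)^2\big).\tag{9}$$

If $t_0\ne t_1$, the total count estimates $p$:

$$\hat p=\frac{M/N-t_1}{t_0-t_1}=p+O(N^{-1/2}).$$

We then take $C(M)=\Gamma(p_*)+\Gamma'(p_*)(\hat p-p_*)$. If $t_0=t_1$, symmetry gives $\Gamma'(p_*)=0$, and we take $C=\Gamma(p_*)$. In both cases

$$C(M)=\Gamma(p)+O\big(N^{-1/2}+(p-p_*)^2\big).$$

As $X\chi/\chi=O(\sqrt N)$, Eq. (9) remains true with $C(M)$ in place of $\Gamma(p)$. The state (6) has $N\langle(p-p_*)^4\rangle=O(1)$, which finishes the proof. ∎

### B. Photon loss in one arm

Now let $t_0=1$ and $t_1=t\in(0,1)$, the asymmetric case of Ref. [2]. We drop the index on $L_1,\tau_1,l_1$ and put

$$\sigma^2=\tau N,\qquad\Lambda=(4\tau N^2)^{1/3},\qquad\text{so that}\qquad 4\sigma^4/\Lambda^2=\tau\Lambda .$$

Define two constants by minimizing over real $\Psi\in H_0^1(0,\infty)$ with $\int\Psi^2=1$:

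$$E_Q=\inf\int_0^\infty\big(\Psi'^2+\xi\Psi^2\big)d\xi,\qquad E_C=\inf\int_0^\infty\Big(\Psi'^2+\xi\Psi^2+\frac{\Psi^2}{8\xi^2}\Big)d\xi .\tag{10}$$

Here $-E_Q=-2.3381\ldots$ is the first zero of the Airy function. Appendix D shows that $2.388<E_C<2.469$.

**Theorem 2.** For loss in one arm,

$$\mathcal F_C(N)=4\tau\,(N-E_C\Lambda)+o(N^{2/3}),\tag{11}$$

$$\mathcal F_Q(N)=4\tau\,(N-E_Q\Lambda)+o(N^{2/3}).\tag{12}$$

For any sequence of inputs attaining Eq. (11), the distribution of $n/\Lambda$ converges weakly to $\Psi_C^2$, where $\Psi_C$ is the minimizer for $E_C$.

We prove attainability here and the remaining statements in Sec. III C. Choose

$$m=x:=N-l/L,$$

which is a function of $M=N-l$. Given $n$, the variable $u=x-n$ is a rescaled centered binomial of variance $\tau(N-n)$. Hence

$$\|u\chi\|^2=\tau(N-\langle n\rangle).\tag{13}$$

*Proof of attainability.* By Hardy's inequality and density, the infima (10) may be taken over $\Psi\in C_c^\infty(0,\infty)$. Fix such a $\Psi$ and let $c_n=c(n)\propto\Psi(n/\Lambda)$. Put

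$$C(x)=L^{-1}\sqrt{tN/\Lambda}\;C_0(x/\Lambda),$$

where $C_0\in C_c^\infty(\mathbb R)$ equals $\xi^{-1/2}$ near the support of $\Psi$. Equation (4) becomes

$$X\chi/W=\sqrt{t(n+1)(N-n)}\,c_{n+1}-\sqrt{tn(N-n+1)}\,c_{n-1}+Lu\,r_nc_{n+1}.$$

Only $n\asymp\Lambda$ contributes. Expanding,

$$C(n)X\chi/W=uc+\sigma^2\Big(2c'+\frac c{2n}\Big)+O(\Lambda^{-1/2}N^{1/6}).\tag{14}$$

For photon counting take $K=C(x)X$. Since $C(x)/C(n)=1-u/(2n)+O(N^{-1/3})$,

$$(K-u)\chi/W=2\sigma^2c'-\frac{u^2-\sigma^2}{2n}\,c+O(\Lambda^{-1/2}N^{1/6}).$$

Given $n$, the variable $u^2-\sigma^2$ has mean $o(\sigma^2)$ and second moment $2\sigma^4(1+o(1))$. Therefore

$$\|(K-u)\chi\|^2=\tau\Lambda\int\Big(\Psi'^2+\frac{\Psi^2}{8\xi^2}\Big)d\xi+o(\Lambda).$$

Lemma 1 and Eq. (13) give the lower bound in Eq. (11).

For the QFI take $K=\frac12[C(n)X+XC(n)]$, which is allowed because here $n=b^\dagger b$. Applying Eq. (14) to the amplitudes $C(n)c_n$ gives $XC(n)\chi/W=uc+\sigma^2(2c'-c/2n)$, with the same error. The terms $c/2n$ cancel in $K\chi$, and the lower bound in Eq. (12) follows. ∎

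### C. Bounding the Fisher information of every input

We absorb $\phi$ into the $c_n$, which are now arbitrary complex numbers. We use the variational characterization of Fisher information [11, Sec. 4.4]. If a probability measure $\mu_1$ on $\mathbb R$ has

$$\sup_{w\in C_c^\infty(\mathbb R)}\int(-w'-w^2)\,d\mu_1<\infty,\tag{15}$$

then it has a density $\Psi^2$ with $0\le\Psi\in H^1(\mathbb R)$, and the supremum equals $\int\Psi'^2$. If $\mu_1$ is carried by $[0,\infty)$, then $\Psi\in H^1_0(0,\infty)$.

*Upper bound in Eq. (12).* This part follows the pattern of second-order minimax estimation [12]. The output is a direct sum of pure states labeled by $l$, so

$$F_Q/4=\tau(N-\langle n\rangle)-\big\langle\mathbb E[u|l]^2\big\rangle .$$

For $w\in C_c^\infty(\mathbb R)$, expansion about $n/\Lambda$ gives

$$\langle w(x/\Lambda)u\rangle=\frac{\sigma^2}{\Lambda}\big[\langle w'(n/\Lambda)\rangle+o(1)\big].$$

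Now use $\langle\mathbb E[u|l]^2\rangle\ge2\langle gu\rangle-\langle g^2\rangle$ with $g=-2\sigma^2w(x/\Lambda)/\Lambda$. This yields

$$\big\langle\mathbb E[u|l]^2\big\rangle\ge\tau\Lambda\big[\langle(-w'-w^2)(n/\Lambda)\rangle+o(1)\big].$$

Near-optimal inputs have $\langle n\rangle=O(\Lambda)$, so the laws of $n/\Lambda$ are tight. Applying Eq. (15) and Fatou's lemma to a weak limit proves the bound. ∎

We turn to photon counting. Let $A(j,k)$ and $B(j,k)$ be the amplitudes of $\chi$ and $u\chi$ in the detector basis, and put $S=\mathrm{Re}(\bar AB)$. Then $P=|A|^2$ and $\partial_\phi P=-2\,\mathrm{Im}(\bar AB)$. By Eq. (13),

$$F_C\le4\tau\big(N-\langle n\rangle-\Lambda\,\mathcal I\big),\qquad\mathcal I=\frac{\Lambda^2}{4\sigma^4}\sum_{P>0}\frac{S^2}P .\tag{16}$$

Equation (2) gives $S=t\,\partial_tP$, so $\mathcal I$ is proportional to the information that the counts carry about the loss. Thus Eq. (16) is a form of the phase-loss trade-off of Crowley *et al.* [13].

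We must show that $\liminf(\langle n\rangle/\Lambda+\mathcal I)\ge E_C$. Passing to a subsequence that realizes the lower limit, we may assume

$$\langle n\rangle=O(\Lambda),\qquad\mathcal I=O(1).\tag{17}$$

We describe an outcome by coarse coordinates $(\xi,\kappa)$ or by fine coordinates $(s,z)$:

$$\xi=\frac x\Lambda,\quad\kappa=\frac d{2\sqrt{\Lambda M}},\qquad s=\frac x\sigma,\quad z=2\sigma\kappa .$$

We set $\kappa=0$ if $M=0$. Let $v=\xi-\kappa^2$ and $\Omega_R=\{|\xi|\le R,\ |\kappa|\le R\}$. Let $\theta_\varepsilon$ be a standard nonnegative mollifier of radius $\varepsilon=1/\ln N$, and define the smoothed count distribution

$$Q(s,z)=\sum_{j,k}P(j,k)\,\theta_\varepsilon(s-s_{jk},z-z_{jk}).$$

The next three lemmas assume Eq. (17). They are proved in Appendices A–C.

**Lemma 2.** Along a subsequence, the laws of $(\xi,\kappa)$ converge weakly to a probability measure $\mu$. It is carried by $\{v\ge0\}$, and $\int\xi\,d\mu\le\liminf\langle n\rangle/\Lambda$.

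**Lemma 3.** For fixed $R$ and real smooth $g(s,z)$ supported in $\Omega_R$,

$$\sum gS=\sigma\langle\partial_sg\rangle+O(N^{1/6})\|g\|_{C^3},$$

where the norm refers to the variables $(s,z)$.

**Lemma 4.** For each $\delta>0$ and each compact subset $\mathcal C$ of $\{v>0\}$ in the $(\xi,\kappa)$ plane,

$$\int_{\mathcal C}\Big|\sqrt{Q(s,z+\tfrac\delta2)\,Q(s,z-\tfrac\delta2)}-e^{-\delta^2/(8v)}Q(s,z)\Big|\,ds\,dz\to0 .$$

Lemma 4 says that the counts of any near-optimal input form Gaussian peaks in $z$ of variance $v$. The peak width then reveals information about the loss, and this produces the extra potential in $E_C$.

*Upper bound in Eq. (11).* Norms below refer to the measure $ds\,dz$ on $\Omega_R$, and $\partial_\xi=(\Lambda/\sigma)\partial_s$.

*Step 1: a kinetic energy bound.* Put

$$J=-\frac\Lambda{\sigma^2}\sum_{j,k}S(j,k)\,\theta_\varepsilon(s-s_{jk},z-z_{jk}).$$

The Cauchy-Schwarz inequality gives $\int J^2/(4Q)\le\mathcal I$. Apply Lemma 3 to the mollification of an arbitrary bounded function supported in $\Omega_R$. It shows that $e=\partial_\xi Q-J$ satisfies

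$$\|e\|_1=O(N^{-1/6}\varepsilon^{-3})\to0 .$$

Define $H>0$ on $\Omega_R$ by

$$H^2=Q+\frac1N+\int_{-R}^R|e|\,d\xi'-\int_{-R}^{\xi}e\,d\xi',$$

with the integrals taken at fixed $z$. Then $H^2\ge Q$ and $\partial_\xi H^2=J$. The area of $\Omega_R$ is $O(N^{2/3})$, so $\|H^2-Q\|_1\le O(N^{-1/3})+4R\|e\|_1$. Hence

$$\|H-\sqrt Q\|_2\to0,\qquad\|\partial_\xi H\|_2^2\le\mathcal I .\tag{18}$$

*Step 2: a test operator.* Let $\mathcal T$ be the average of the two shifts $z\to z\pm\delta$, and put $\varrho(v)=e^{-\delta^2/(8v)}$. The commutator of $\mathcal T$ with a smooth compactly supported function of $(\xi,\kappa)$ has norm $O(1/\sigma)$. For such a function $f$, we have $\langle H,fH\rangle\to\int f\,d\mu$. If $f$ is supported in $\{v>0\}$, Lemma 4 with $\delta$ and $2\delta$ also gives

$$\langle H,f\mathcal TH\rangle\to\int f\varrho\,d\mu,\qquad\langle H,f\mathcal T^2H\rangle\to\int f\,\frac{1+\varrho^4}2\,d\mu .\tag{19}$$

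Take real $g,w\in C_c^\infty(\mathbb R)$ and $q\in C_c^\infty(0,\infty)$. Let $G$ be the symmetric part of

$$g(\kappa)\big[w(v)+q(v)(\mathcal T-\varrho(v))\big],$$

and choose $R$ so that its coefficients are supported inside $\Omega_R$. Integration by parts gives

$$\mathcal I\ge\|\partial_\xi H\|^2\ge2\langle\partial_\xi H,GH\rangle-\|GH\|^2=-\langle H,(\partial_\xi G+G^2)H\rangle .$$

Let $N\to\infty$ using Eq. (19), and then let $g$ increase to $1$. We obtain

$$\liminf\mathcal I\ge\int(-w'-w^2)\,d\mu+\int\Big[q\varrho'-\tfrac12q^2(1-\varrho^2)^2\Big]d\mu .\tag{20}$$

*Step 3: optimization.* By Eq. (15) and Lemma 2, the law of $v$ under $\mu$ has a density $\Psi^2$ with $\Psi\in H_0^1(0,\infty)$. The supremum over $w$ of the first integral in Eq. (20) is $\int\Psi'^2$.

In the second integral, let $q$ increase to $\varrho'/(1-\varrho^2)^2$ through compactly supported functions. The integrand increases to

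$$\frac{\varrho'^2}{2(1-\varrho^2)^2}=\frac1{8v^2}\Big[\frac{\delta^2/(8v)}{\sinh(\delta^2/(8v))}\Big]^2,$$

which in turn increases to $1/(8v^2)$ as $\delta\to0$. Since $\xi=v+\kappa^2$, monotone convergence and Lemma 2 give

$$\liminf\Big(\frac{\langle n\rangle}\Lambda+\mathcal I\Big)\ge\int\kappa^2d\mu+\int_0^\infty\Big(\Psi'^2+v\Psi^2+\frac{\Psi^2}{8v^2}\Big)dv\ge E_C .$$

This proves Eq. (11). Equality forces $\kappa=0$ almost surely and $\Psi=\Psi_C$, the unique positive ground state. As $\xi-n/\Lambda=u/\Lambda\to0$ in probability, the last statement of Theorem 2 follows. ∎

### D. Comparison with $NOON$, $mm'$ and $HB$ states

All three classes considered in Ref. [2] have $\langle n\rangle=N/2$. For one-arm loss, Eqs. (3) and (13) limit them to $F_Q\le2\tau N$. With photon counting alone, the states of Sec. III B therefore give asymptotically at least twice the information that these classes give with any measurement.

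For equal losses, dropping $\beta$ and $\beta_1$ from Eq. (7) gives $F_Q\le4\tau N\langle p(1-p)\rangle+O(1)$. For $HB$ states the right side is $\tau N/2+O(1)$. This is half of the leading term in Eq. (5), in agreement with Ref. [7].

## IV. Summary and conclusion

We have found the second-order precision limit of a lossy interferometer with photon counting, optimized over all $N$-photon inputs. The cost of this measurement is

$$\mathcal F_Q-\mathcal F_C=\begin{cases}O(1),&\text{two lossy arms},\\[2pt](E_C-E_Q+o(1))\,(4\tau)^{4/3}N^{2/3},&\text{one lossy arm},\end{cases}$$

with $0.05<E_C-E_Q<0.131$. Photon counting thus always reaches the leading term of the quantum limit. It reaches the second term when both arms are lossy, and no input allows it to do so when only one is.

These statements are asymptotic in $N$, so they do not identify the best six-photon state. We have also kept the final beam splitter balanced and used no external phase reference. Optimizing the splitting ratio together with the input remains open.

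## Appendix A: Proof of Lemma 2

Since $x=n+u$ and $\langle u^2\rangle\le\sigma^2=o(\Lambda^2)$, we have $\langle|\xi|\rangle\le\langle n\rangle/\Lambda+o(1)$. As operators,

$$d^2\le2(a^\dagger bb^\dagger a+b^\dagger aa^\dagger b)\le4Mn+2M .$$

Because $M$ commutes with $d$ and $n$, this gives $\Lambda\kappa^2\le n+\frac12$. Tightness and the bound on $\int\xi\,d\mu$ follow.

Let $g(\xi,\kappa)$ be real, smooth and compactly supported. The operator $n=\frac12(M-a_+^\dagger a_--a_-^\dagger a_+)$ has matrix elements $O(N)$. Where $\xi$ is bounded, it connects outcomes whose values of $\kappa$ differ by $O(N^{-5/6})$. Hence $\|[n,g]\|=O(N^{1/6})$. Using $n=x-u$,

$$0\le\big\langle g\chi,(n+\tfrac12-\Lambda\kappa^2)g\chi\big\rangle=\Lambda\langle g^2v\rangle+O(\sigma).$$

So $\int g^2v\,d\mu\ge0$ for every such $g$, and $v\ge0$ almost surely. ∎

## Appendix B: Proof of Lemma 3

Let $\chi_l$ be the unnormalized state of the arms when $l$ photons are lost. Equation (2) gives

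$$a\chi_{l-1}=\sqrt{\tau l}\,\chi_l,\qquad u\chi_l=(a^\dagger a-\tau l)\chi_l .\tag{B1}$$

Regard $g$ as a function of the operators $j,k$. Shifting the index $l$ in the term containing $\tau l$, we get

$$\sum gS=\mathrm{Re}\langle g\chi,u\chi\rangle=\mathrm{Re}\langle[a,g]\chi,a\chi\rangle .$$

Let $\nabla_0,\nabla_1$ be the forward differences in $j,k$, and put $g_\pm=\frac12(\nabla_0g\pm\nabla_1g)$. Then $[a,g]=g_+a+g_-b$. Pointwise in the detector basis,

$$|a\chi|^2=|a_+\chi|^2+|a_-\chi|^2-|b\chi|^2,\qquad2\,\mathrm{Re}(\overline{b\chi}\,a\chi)=|a_+\chi|^2-|a_-\chi|^2 .$$

Also $|a_+\chi|^2(j,k)=(j+1)P(j+1,k)$, and similarly for $a_-$. Thus, exactly,

$$\sum gS=\langle jG_++kG_-\rangle-\sum g_+|b\chi|^2,\tag{B2}$$

where, in the variables $(M,d)$,

$$G_\pm=\tfrac34g(M,d)+\tfrac14g(M,d\mp2)-g(M-1,d\mp1).$$

On $\Omega_{R+1}$ we have $M=tN+Lx\asymp N$ and $z=O(\sqrt N)$. The derivatives

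$$\partial_d=\frac\sigma{\sqrt{\Lambda M}}\partial_z,\qquad\partial_M=\frac1{L\sigma}\partial_s-\frac z{2M}\partial_z$$

have coefficients of order $N^{-1/3}$ and $N^{-1/2}$, respectively.

Normalize $\|g\|_{C^3}=1$. Then $g_+=O(N^{-1/2})$ and $\sum|b\chi|^2=\langle n\rangle$, so the last term of Eq. (B2) is $O(N^{1/6})$. In the Taylor expansion of $G_\pm$ the terms $\partial_d^2g$ cancel, leaving

$$G_\pm=\partial_Mg\pm\tfrac12\partial_dg+O(N^{-5/6}).$$

Therefore

$$jG_++kG_-=\Big(M\partial_M+\frac d2\partial_d\Big)g+O(N^{1/6})=\frac M{L\sigma}\partial_sg+O(N^{1/6}).$$

Finally, $M/(L\sigma)=\sigma+x/\sigma=\sigma+O(N^{1/6})$. ∎

## Appendix C: Proof of Lemma 4

We show that the amplitude is locally a sum of two plane waves with holomorphic and antiholomorphic envelopes. A similar decomposition is used for the honeycomb dimer model [14]. We then show that Eq. (17) removes one wave and makes the other Gaussian.

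### 1. Exact recursions

Write $A=A_0\alpha$ and $B=\sigma A_0U$, where

$$A_0(j,k)^2=\frac{N!}{j!\,k!\,l!}\Big(\frac t2\Big)^{j+k}L^l,\qquad l=N-j-k .$$

Let $T_0,T_1$ be the forward shifts in $j,k$, and put $Y=\frac12(T_0-T_1)$. We have $T_0A_0/A_0=\sqrt{\tau l/(2j+2)}$, and similarly for $T_1$. The first identity in Eq. (B1) therefore becomes

$$(T_0+T_1)\alpha=2\alpha .\tag{C1}$$

On solutions of this equation, $T_0=1+Y$ and $T_1=1-Y$. The second identity in Eq. (B1) gives $\sigma U=(jT_0^{-1}+kT_1^{-1}-\tau l)\alpha$. With $\check\alpha=T_0^{-1}T_1^{-1}\alpha$ and $x=M-\tau l$, this reads

$$\sigma U=(\tau lY^2-dY+x)\check\alpha .\tag{C2}$$

The operator $b$ maps an amplitude $A_0f$ to $\sqrt{\tau l}\,A_0Yf$. Moreover,

$$\|b\chi\|^2=\langle n\rangle,\qquad\|bu\chi\|^2=\langle nu^2\rangle\le\sigma^2\langle n\rangle,\qquad\sum|S|=O(N^{1/3}),$$

the last by the Cauchy-Schwarz inequality and Eq. (17). Hence the density

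$$\mathfrak e=A_0^2\Big[|\alpha|^2+|U|^2+N^{1/3}\big(|Y\alpha|^2+|YU|^2\big)\Big]+N^{-1/3}|S|$$

has a bounded sum over each $\Omega_R$.

### 2. Reduction to one square

Cover $\mathcal C$ by a grid of unit squares in the $(s,z)$ plane. Surround each by a concentric box of side $\delta+10$. The boxes have bounded overlap. It therefore suffices to bound the integral over each square by $o(1)\sum_{\rm box}\mathfrak e$, uniformly in the square.

Suppose this fails along a sequence of squares. Both quantities are homogeneous of degree two in $(A,B)$, so we normalize $\sum_{\rm box}\mathfrak e=1$. In this appendix a star denotes the value at a lattice point nearest the center. Along a subsequence, $\kappa_*$ converges and $v_*\to v>0$.

Shift $s$ so that $s_*=0$, and put

$$\gamma_s=\frac1{L\sigma}\asymp N^{-1/2},\qquad\gamma_z=\frac\sigma{\sqrt{\Lambda M_*}}\asymp N^{-1/3},\qquad\zeta=\gamma_z(d-d_*)-\kappa_*s .$$

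On the box, $z-z_*=\zeta+O(N^{-1/3})$. The shifts $T_0$ and $T_1$ move $(s,\zeta)$ by $(\gamma_s,\pm\gamma_z-\kappa_*\gamma_s)$.

The polynomial $\tau l_*Y^2-d_*Y+x_*$ has roots $y,\bar y$ with

$$y=\sqrt{\Lambda/M_*}\,\big(\kappa_*+i\sqrt v+o(1)\big),\qquad|1+y|^2=\frac{2j_*}{\tau l_*},\qquad|1-y|^2=\frac{2k_*}{\tau l_*}.$$

In particular, $|y|$ and $|y-\bar y|$ have order $N^{-1/6}$. Define

$$\Theta=(1+y)^{j-j_*}(1-y)^{k-k_*}=|\Theta|e^{i\vartheta}.$$

Multiplying the one-step ratios of $A_0|\Theta|$ gives, uniformly on the box,

$$\ln\frac{A_0|\Theta|}{A_{0*}}=-\frac{(j-j_*)^2}{4j_*}-\frac{(k-k_*)^2}{4k_*}-\frac{(l-l_*)^2}{4l_*}+o(1)=-\frac{s^2}4+o(1).\tag{C3}$$

### 3. Compactness

We measure lattice functions in the norm $(\sum A_0^2|f|^2)^{1/2}$ over the box, shrinking the box slightly when needed. The shifts and their inverses are bounded in this norm. By the normalization, $\alpha$ and $U$ are $O(1)$, while $Y\alpha$ and $YU$ are $O(N^{-1/6})$.

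Put $\Pi=\tau l_*(Y-y)(Y-\bar y)/\sigma$. Equation (C2) becomes

$$U=\Pi\check\alpha+s(1-tY^2)\check\alpha-\frac{d-d_*}\sigma Y\check\alpha .$$

The last term is $O(N^{-1/3})$. Using $Ys=(s+\gamma_s)Y$ and $\check\alpha-\alpha=Y^2\check\alpha$, we conclude in turn that

$$\Pi\alpha=O(1),\qquad Y\Pi\alpha=O(N^{-1/6}),\qquad U=\Pi\alpha+s\alpha+o(1).\tag{C4}$$

Let $\mathfrak a$ be the area of a lattice cell, and put $\nu=A_{0*}/\sqrt{\mathfrak a}$. Define

$$f^N_+=\nu\frac{(Y-\bar y)\alpha}{(y-\bar y)\Theta},\qquad f^N_-=\nu\frac{(Y-y)\alpha}{(\bar y-y)\bar\Theta},$$

so that $\nu\alpha=\Theta f_+^N+\bar\Theta f_-^N$. Viewed as step functions of $(s,\zeta)$, these are bounded in $L^2$ by Eq. (C3). Put

$$\mathcal R=\frac{(Y-y)(Y-\bar y)\alpha}{y-\bar y}=\frac{\gamma_z(1+o(1))}{2i\sqrt v}\,\Pi\alpha .$$

Equation (C1) gives the exact relations

$$\begin{gathered}(T_0-1)f_+^N=\frac{\nu\mathcal R}{(1+y)\Theta},\qquad(T_1-1)f_+^N=-\frac{\nu\mathcal R}{(1-y)\Theta},\\(T_0T_1-1)f_+^N=-\frac{\nu(Y+y)\mathcal R}{(1-y^2)\Theta}.\end{gathered}\tag{C5}$$

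The steps $T_0$ and $T_0T_1$ generate the lattice. Their lengths have orders $N^{-1/3}$ and $N^{-1/2}$, and their limiting directions are linearly independent. By Eqs. (C4) and (C5), the difference quotients of $f^N_+$ along both steps are bounded in $L^2$. The same holds for $f_-^N$, with $y$ and $\bar y$ exchanged.

The bilinear interpolants are thus bounded in $H^1$. By Rellich's theorem, $f_\pm^N\to f_\pm$ strongly in $L^2_{\rm loc}$ along a subsequence.

Equation (C5) also gives

$$[(1+y)(T_0-1)+(1-y)(T_1-1)]f_+^N=0 .$$

Divide by $2\gamma_s$ and sum by parts against a smooth test function. Since $\gamma_z^2/\gamma_s\to0$ and $y\gamma_z/\gamma_s-\kappa_*\to i\sqrt v$, this and the corresponding equation for $f_-^N$ yield

$$(\partial_s\pm i\sqrt v\,\partial_\zeta)f_\pm=0 .\tag{C6}$$

So $f_+$ and $\bar f_-$ are holomorphic functions of $s+i\zeta/\sqrt v$.

### 4. Weak limits

Put $\Phi_\pm=e^{-s^2/4}f_\pm$, $\hat A=A/\sqrt{\mathfrak a}$ and $\hat B=B/(\sigma\sqrt{\mathfrak a})$. We claim that, in $L^2_{\rm loc}$,

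$$\hat A-\Phi_+e^{i\vartheta}-\Phi_-e^{-i\vartheta}\to0,\qquad\hat Be^{\mp i\vartheta}\rightharpoonup-2\partial_s\Phi_\pm,\qquad\hat Be^{\mp3i\vartheta}\rightharpoonup0 .\tag{C7}$$

The first statement follows from Eq. (C3). Along a step $T_0$, of length of order $N^{-1/3}$, the phase $\vartheta$ changes by a constant of order $N^{-1/6}$. Hence $e^{\pm2i\vartheta}$ and $e^{\pm4i\vartheta}$ tend weakly to zero. Equations (C5) and (C6) give

$$\nu\Pi\alpha/\Theta\rightharpoonup2i\sqrt v\,\partial_\zeta f_+=-2\partial_sf_+,$$

and likewise $\nu\Pi\alpha/\bar\Theta\rightharpoonup-2\partial_sf_-$. With Eq. (C4), this proves the second statement.

For the third, it remains to show that the $L^2$-bounded sequence $h=\nu\,\Pi\alpha\,e^{-3i\vartheta}/|\Theta|$ tends weakly to zero. Since $\Pi\alpha$ solves Eq. (C1),

$$(\omega_0T_0+\omega_1T_1-2)h=0,\qquad\omega_0=\frac{(1+y)^2}{1+\bar y},\quad\omega_1=\frac{(1-y)^2}{1-\bar y}.$$

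Summation by parts against a smooth test function $\varphi$ gives

$$(\omega_0+\omega_1-2)\int h\varphi=O\big(\gamma_s+|y|\gamma_z+\gamma_z^2\big)=O(N^{-1/2}).$$

The factor $\omega_0+\omega_1-2=2(y-\bar y)^2/(1-\bar y^2)$ has exact order $N^{-1/3}$, so $h\rightharpoonup0$. The other sign is symmetric. This proves Eq. (C7).

### 5. The limit is a single Gaussian peak

The last term of $\mathfrak e$ shows that $\mathrm{Re}(\bar{\hat A}\hat B)$ has $L^1$ norm $O(N^{-1/6})$. Multiply this function by $1$ and by $e^{-2i\vartheta}$, and take weak limits using Eq. (C7). The results are

$$\partial_s\big(|\Phi_+|^2+|\Phi_-|^2\big)=0,\qquad\partial_s\big(\Phi_+\bar\Phi_-\big)=0 .\tag{C8}$$

The second equation says that the holomorphic function $\mathcal H=f_+\bar f_-$ obeys $\partial_s\mathcal H=s\mathcal H$. Applying $\partial_s+i\sqrt v\,\partial_\zeta$ to both sides gives $\mathcal H=0$. Hence one of $f_\pm$ vanishes identically.

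Call the other envelope $f$, and put $\Phi=e^{-s^2/4}f$. By Eq. (C8), $|\Phi|$ does not depend on $s$. Zeros of a nonzero holomorphic function are isolated, so $f$ vanishes everywhere or nowhere. In the latter case $(\partial_s^2+v\partial_\zeta^2)\ln|f|=0$, and therefore $v\,\partial_\zeta^2\ln|\Phi|^2=-1$. In both cases,

$$|\Phi(s,\zeta+\tfrac\delta2)|\,|\Phi(s,\zeta-\tfrac\delta2)|=e^{-\delta^2/(8v)}|\Phi(s,\zeta)|^2 .\tag{C9}$$

Because only one wave remains, $|\hat A|^2\to|\Phi|^2$ in $L^1_{\rm loc}$. The cell diameter and the difference between $z-z_*$ and $\zeta$ are both $O(N^{-1/3})=o(\varepsilon)$. Thus $Q\to|\Phi|^2$ in $L^1_{\rm loc}$ as well. By Eq. (C9), the integral over the unit square tends to zero, which is a contradiction. ∎

## Appendix D: Bounds on $E_C$

For normalized $\Psi$, let $\bar\xi=\int\xi\Psi^2$. Applying the definition of $E_Q$ to all dilations of $\Psi$ gives $\int\Psi'^2\ge4E_Q^3/(27\bar\xi^2)$. Jensen's inequality gives $\int\Psi^2/\xi^2\ge\bar\xi^{-2}$. Minimizing over $\bar\xi$,

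$$E_C\ge\big(E_Q^3+27/32\big)^{1/3}>2.3884 .$$

The trial function $\Psi\propto\xi e^{-c\xi^2}$ has energy $\frac72c+\sqrt{2/(\pi c)}$. Minimizing over $c$,

$$E_C\le3\Big(\frac7{4\pi}\Big)^{1/3}<2.469 .$$
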